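\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title{On Manin's conjecture for systems of bilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (primary); 11H06, 11P55, 14G05 (secondary)}
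\keywords{Manin's conjecture, bilinear forms, geometry of numbers}

\begin{document}

\begin{abstract}
Let $V\subset\PP^{n-1}\times\PP^{m-1}$ be a smooth complete intersection over $\Q$ of $R$ divisors of bidegree $(1,1)$, where $R<n\leq m$. We prove the conjecture of Manin and Peyre for $V$, with a power-saving error term, whenever
\[ (n-R)\big(\min\{m,n+R-1\}-R\big)>R^2. \]
In particular, it suffices that $n>2R$. We also count the non-degenerate points of $V$ in boxes of every shape, which answers a question of Hochfilzer for these varieties. Our hypothesis marks the exact point beyond which trivial solutions can be as numerous as the expected main term in every box.
\end{abstract}
\maketitle

\section{Introduction}

One of the basic problems of Diophantine geometry is to count rational points of bounded height on a Fano variety. A conjectural answer was put forward by Franke--Manin--Tschinkel \cite{FMT} and refined by Peyre \cite{Pe}. For smooth complete intersections of large dimension in a single projective space, it follows from work of Birch \cite{Bi}. In the case of $R$ quadrics, Rydin Myerson \cite{RM} showed that $9R$ variables suffice, and Kim--Yeon \cite{KY} have very recently reached the square-root barrier of $4R+1$ variables.

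Much less is known in a product of two projective spaces, where the anticanonical height forces one to count solutions in arbitrarily lopsided boxes. Schindler \cite{Sc2} obtained an asymptotic formula for systems of $R$ forms of bidegree $(d_1,d_2)$ with $d_1,d_2\geq2$, when the number of variables grows like $R^3$. For sharper results on hypersurfaces and diagonal equations, see \cite{BB,BHB,BH,BV}.

This paper concerns systems of bilinear equations. Let $1\leq R<n\leq m$, let $A_1,\dots,A_R$ be integer $m\times n$ matrices, and let $V\subset\PP^{n-1}\times\PP^{m-1}$ be defined by
\begin{equation}\label{system}
F_i(x,y):=y^{\tp}A_ix=0\qquad(1\leq i\leq R).
\end{equation}
We assume throughout that $V$ is a smooth complete intersection. This means that the Jacobian of $F=(F_1,\dots,F_R)$ has rank $R$ at every complex solution with $x\neq0$ and $y\neq0$. Fix norms on $\R^n$ and $\R^m$, both denoted by $\|\cdot\|$ and scaled so that non-zero integer vectors have norm at least $1$. Representing rational points by primitive integer vectors, we obtain the anticanonical height
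\[ H(x,y)=\|x\|^{n-R}\|y\|^{m-R}. \]

We call $x$ \emph{regular} if $A_1x,\dots,A_Rx$ are linearly independent, and $y$ \emph{regular} if $A_1^{\tp}y,\dots,A_R^{\tp}y$ are linearly independent. Let $U\subset V$ be the open set on which both $x$ and $y$ are regular, and put
\[ N_U(B)=|\{(x,y)\in U(\Q):H(x,y)\leq B\}|. \]
When $V$ has Picard rank two, one expects that $N_U(B)\sim cB\log B$, where $c$ is Peyre's constant.

For $R=1$ and $n=m$, the variety $V$ is a flag variety and this prediction is known \cite{FMT,Th}; see also \cite{Ro,Sp}. For $R\geq2$, it is in general not homogeneous, and the available results for arbitrary smooth systems concern boxes $\|x\|\leq X$, $\|y\|\leq Y$ of restricted shape. Improving on Schindler \cite{Sc1}, Hochfilzer \cite{Ho} obtained an asymptotic formula for the number of integer solutions in such a box provided that
\begin{equation}\label{hoch}
n>(2b+2)R\qquad\text{and}\qquad n+m>(4b+5)R,
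\end{equation}
where $b=\log\max\{X,Y\}/\log\min\{X,Y\}$. Since $b$ is unbounded in the region $H\leq B$, this does not give an estimate for $N_U(B)$.

Write $m'=\min\{m,n+R-1\}$. Our main result proves the conjecture under the hypothesis
\begin{equation}\label{hyp}
(n-R)(m'-R)>R^2.
\end{equation}

\begin{theorem}\label{thm1}
Suppose that \eqref{hyp} holds. Then there exist $c'\in\R$ and $\delta>0$ such that, for all $B\geq2$,
\[ N_U(B)=cB\log B+c'B+O(B^{1-\delta}), \]
where $c>0$ is the constant predicted by Peyre.
\end{theorem}

Condition \eqref{hyp} holds whenever $n\geq2R+1$. If $m\geq n+R-1$, then it already holds for $n\geq\frac{1+\sqrt5}{2}R+1$. The leading constant is
\begin{equation}\label{const}
c=\frac{\sigma}{4\zeta(n-R)\zeta(m-R)},\qquad \sigma=\sigma_\infty\prod_p\sigma_p,
\end{equation}
where $\sigma_\infty$ and $\sigma_p$ are the local densities of \eqref{system}, defined in \S\ref{sec5}.

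Hochfilzer \cite[\S1]{Ho} observed that a restriction on $b$ is unavoidable when all integer solutions are counted. He raised the problem of treating a counting function from which the degenerate values of $x$ and $y$ have been removed. Our second result does this for
\[ M_U(X,Y)=|\{(x,y)\in U(\Q):\|x\|\leq X,\ \|y\|\leq Y\}|. \]

\begin{theorem}\label{thm2}
Suppose that \eqref{hyp} holds. Then there exists $\delta>0$ such that, for all $X,Y\geq1$,
\[ M_U(X,Y)=cX^{n-R}Y^{m-R}\big(1+O(\min\{X,Y\}^{-\delta})\big). \]
\end{theorem}

Thus no condition on the shape of the box is needed. Even when $X=Y$, the number of variables is less than half of that required in \eqref{hoch}.

Both theorems rest on a mean value estimate. Put $A_\alpha=\sum_i\alpha_iA_i$ and, for $X,Y\geq1$ and $\alpha\in\R^R$, define
\[ f(\alpha)=\frac{1}{X^nY^m}\sum_{x\in\Z^n}\sum_{y\in\Z^m}e^{-\pi|x|^2/X^2-\pi|y|^2/Y^2}e(y^{\tp}A_\alpha x). \]
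Poisson summation shows that $0<f(\alpha)\ll1$. The open interval
\[ \cJ=\Big(\frac{R}{m'-R},\ \min\Big\{1,\frac{n-R}{R}\Big\}\Big) \]
is non-empty precisely when \eqref{hyp} holds.

\begin{theorem}\label{thm3}
For every $\kappa\in\cJ$, there exists $s\in(0,1)$ such that, whenever $X\geq1$ and $Y=X^\kappa$, we have
\[ \int_{[0,1]^R}f(\alpha)^s\,d\alpha\ll_{\kappa,\eps}(XY)^{-R+\eps}. \]
\end{theorem}

The exponent is best possible, since $f(\alpha)\gg1$ when $XY|\alpha|$ is small. Theorem \ref{thm3} covers only a narrow range of shapes. However, the error in counting $y$ for a fixed $x$, relative to $Y^{m-R}$, has a majorant which decreases as $Y$ grows, and likewise with $x$ and $y$ interchanged. This allows us to pass from that range to all shapes.

We prove Theorem \ref{thm3} using the system of inequalities of Eskin--Margulis--Mozes \cite{EMM}. These were applied to a single quadratic form in \cite{BGHM}. The idea of using them to bound a fractional moment of the exponential sum attached to a system, and then combining this with a pointwise bound on the minor arcs, appears in Kim--Yeon \cite{KY}, which is the closest work to ours in method. Their theorem does not apply here. For $R\geq2$, the system \eqref{system} is singular as a system of quadrics, and for $n<2R$ the solutions with $x=0$ dominate in every large cube. We must therefore use a diagonal flow with unequal weights, and control the ranks of all restrictions and quotients of the maps $A_\alpha$.

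Finally, the following lemma shows that \eqref{hyp} is the limit of any argument which, like ours, begins with the full set of integer solutions in some box.

\begin{lemma}\label{lem4}
Suppose that \eqref{hyp} fails. Then there is a smooth system \eqref{system} such that, for all $X,Y\geq1$, the box $\|x\|\leq X$, $\|y\|\leq Y$ contains $\gg X^{n-R}Y^{m-R}$ integer points at which $x=0$ or $A_1^{\tp}y=\dots=A_R^{\tp}y=0$. If $m=m'$, then every system has this property.
\end{lemma}

\subsection*{Organisation}
We collect the geometric consequences of smoothness in \S\ref{sec2} and prove a sublevel set estimate in \S\ref{sec3}. These are combined in \S\ref{sec4} to give Theorem \ref{thm3}. In \S\ref{sec5} we count solutions when $Y=X^\kappa$ with $\kappa\in\cJ$, and in \S\ref{sec6} we deduce Theorems \ref{thm1} and \ref{thm2} with $c$ given by \eqref{const}. In \S\ref{sec7} we compare $c$ with Peyre's constant and prove Lemma \ref{lem4}.

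\subsection*{Notation}
Implied constants may depend on the system, the norms, $\kappa$ and $\eps$. Statements involving $\eps$ hold for every $\eps>0$, while $\delta$ is a positive number which may decrease from line to line. We write $|\cdot|$ for the Euclidean norm, also on exterior powers, and we put $e(t)=e^{2\pi it}$ and $d=n+m$. The empty variety has dimension $-1$. We assume \eqref{hyp} from now on, except in \S\ref{sec72} and \S\ref{sec73}. Since $n\leq m'\leq n+R-1$, it implies that
\begin{equation}\label{small}
m'\geq2R+1\qquad\text{and}\qquad n\geq R+2.
\end{equation}

\section{Ranks in the linear system}\label{sec2}

In this section we show that $A_\beta$ usually retains a large rank after restriction to a subspace and passage to a quotient. We begin with a symmetry familiar from the theory of hyperdeterminants \cite[Chapter 14]{GKZ}. Define the complex varieties
\begin{align*}
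I_1&=\{(\beta,x)\in\PP^{R-1}\times\PP^{n-1}:A_\beta x=0\},\\
I_2&=\{(\beta,y)\in\PP^{R-1}\times\PP^{m-1}:A_\beta^{\tp}y=0\}.
\end{align*}

\begin{lemma}\label{lem21}
We have $\dim I_1\leq n+R-2-m'$ and $\dim I_2\leq m+R-2-n$.
\end{lemma}

\begin{proof}
At a point of $I_1$, the differential of $(\beta,x)\mapsto A_\beta x$ is
\[ (\dot\beta,\dot x)\mapsto A_{\dot\beta}x+A_\beta\dot x. \]
If this is not onto $\C^m$, then some $y\neq0$ satisfies $y^{\tp}A_ix=0$ for all $i$ and $A_\beta^{\tp}y=0$. Then $(x,y)\in V$, and the gradient $(A_\beta^{\tp}y,A_\beta x)$ of $\sum_i\beta_iF_i$ vanishes there. This contradicts smoothness. Hence $I_1$ is either empty or of dimension $n+R-2-m$, and it must be empty if $m\geq n+R-1$. The same argument applies to $I_2$.
\end{proof}

In particular, $\dim I_1<n-1$ and $\dim I_2<m-1$, so general vectors $x$ and $y$ are regular. The variety $V$ is a smooth intersection of ample divisors of dimension at least $3$, and is therefore geometrically irreducible. Both of its projections are surjective, since $n,m>R$. It follows that $U$ is dense in $V$.

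\begin{lemma}\label{lem22}
Let $W_1\subset\R^n$ be a subspace of codimension $a$, and let $W_2\subset\R^m$ be a subspace of dimension $b$. Let $k,r$ be positive integers such that
\begin{equation}\label{kr}
k\leq R,\qquad r\leq n-a,\qquad k+r\leq m'-a-b+1.
\end{equation}
Then there is a $k$-dimensional subspace $L\subset\R^R$ such that, for every non-zero $\beta\in L\otimes\C$, the map $W_1\otimes\C\to(\R^m/W_2)\otimes\C$ induced by $A_\beta$ has rank at least $r$.
\end{lemma}

\begin{proof}
Let $I\subset\PP^{R-1}\times\PP^{n-1}$ be defined by the condition $A_\beta x\in W_2\otimes\C$. Then $I_1$ is cut out of $I$ by $b$ equations of bidegree $(1,1)$. As $\mathcal O(1,1)$ is ample, each equation lowers the dimension by at most one. Thus
\[ \dim I\leq n+R-2-m'+b. \]
Let $Z\subset\PP^{R-1}$ be the closed set of $\beta$ for which the induced map has rank less than $r$. The fibre of $I$ over any point of $Z$ has dimension at least $n-a-r\geq0$. Hence either $Z$ is empty, or
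\[ \dim Z\leq R-2-m'+a+b+r\leq R-1-k. \]
A general linear space of dimension $k-1$ in $\PP^{R-1}$ therefore misses $Z$. We may choose it to be real, since real points are Zariski dense in the Grassmannian.
\end{proof}

By \eqref{small}, we may take $a=b=0$, $k=R$ and $r=R+2$. This gives
\begin{equation}\label{minrank}
\rank A_\beta\geq R+2\qquad(\beta\in\C^R\setminus\{0\}).
\end{equation}

\section{Sublevel sets of polynomials}\label{sec3}

Here we show that a sublevel set estimate for forms survives arbitrary perturbations of lower degree. This is a real-variable relative of the semicontinuity of complex singularity exponents \cite{DK} and of the formula for the transfinite diameter of a polynomial preimage \cite{DR}. We give a direct proof.

\begin{lemma}\label{lem31}
Let $P_1,\dots,P_N$ be real forms of degree $r\geq1$ in $k$ variables, with no common zero in $\C^k\setminus\{0\}$, and let $K\subset\R^k$ be a cube. Let $Q_1,\dots,Q_N$ be real polynomials with $\deg(Q_i-P_i)<r$, and put $Q=\max_i|Q_i|$. Then
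\begin{equation}\label{sub1}
\meas\{\beta\in K:Q(\beta)\leq t\}\ll t^{k/r-\eps}\qquad(0<t\leq1).
\end{equation}
Moreover, for $0<s\leq1$ and $T\geq1$, we have
\begin{equation}\label{sub2}
\int_K(1+T^rQ(\beta))^{-s}\,d\beta\ll T^{-\min\{k,sr\}+\eps}.
\end{equation}
The implied constants depend only on $P_1,\dots,P_N$, $K$ and $\eps$.
\end{lemma}

\begin{proof}
Translations preserve the leading forms, so we may take $K=[0,1]^k$. Let $\cE$ be the set in \eqref{sub1}, which we may assume to have positive measure. Fix a large integer $D$, and consider the monomials $\beta^\gamma$ of total degree $|\gamma|\leq D$. If there are $G$ of them, then symmetry gives
\[ \sum_{|\gamma|\leq D}\gamma_i=\frac{GD}{k+1}\qquad(1\leq i\leq k). \]
Let $\Delta$ be their Gram determinant in $L^2(\cE)$. In any ordering, $\Delta$ is the product of the squared distances from each monomial to the span of its predecessors. We compare two orderings.

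First, order the monomials by degree. By the Nullstellensatz, there is $D_0\geq r$ such that every form of degree at least $D_0$ lies in the ideal $(P_1,\dots,P_N)$. Applying this repeatedly, we can write $\beta^\gamma$ as a sum of products of $j$ of the $P_i$, multiplied by fixed forms of degree $|\gamma|-jr$, where $j\geq(|\gamma|-D_0)/r$. Replace each $P_i$ by $Q_i$. The resulting polynomial differs from $\beta^\gamma$ by terms of lower degree, and it is $O(t^j)$ on $\cE$. Consequently,
\begin{equation}\label{gramup}
\Delta\ll t^{2G(kD/(k+1)-D_0)/r}.
\end{equation}

Next, order the monomials lexicographically. Put $\cE_1=\cE$. Given $\cE_i\subset[0,1]^{k-i+1}$ and $0<\ell\leq1$, let $\cE_{i+1}(\ell)$ be the set of $(\beta_{i+1},\dots,\beta_k)$ over which the fibre of $\cE_i$ has length at least $\ell$. A point is given measure $1$ when $i=k$. Splitting the integral below at $\frac12\meas\cE_i$, we find that
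\begin{align*}
\meas\cE_i&=\int_0^1\meas\cE_{i+1}(\ell)\,d\ell\\
&\leq\frac{\meas\cE_i}{2}+\log\Big(\frac{2}{\meas\cE_i}\Big)\sup_\ell\big(\ell\meas\cE_{i+1}(\ell)\big).
\end{align*}
We may therefore choose $\ell_i$ and $\cE_{i+1}=\cE_{i+1}(\ell_i)$ with $\ell_i\meas\cE_{i+1}\gg(\meas\cE_i)^{1+\eps}$. After redefining $\eps$, this gives
\[ \ell_1\cdots\ell_k\gg(\meas\cE)^{1+\eps}. \]

Now let $p$ be a monic polynomial of degree $j$ in one variable. Away from the $(\ell/4j)$-neighbourhoods of the real parts of its roots, we have $|p|\geq(\ell/4j)^j$. Hence the integral of $p^2$ over any set of length at least $\ell$ is $\gg_j\ell^{2j+1}$, and this also holds for $j=0$. Applying this to $\beta_1,\dots,\beta_k$ in turn, we see that a polynomial with lexicographic leading term $\beta^\gamma$ has squared norm $\gg\prod_i\ell_i^{2\gamma_i+1}$ in $L^2(\cE)$. Thus
\[ \Delta\gg(\ell_1\cdots\ell_k)^{G(2D/(k+1)+1)}. \]
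Together with \eqref{gramup}, this yields
\[ (\meas\cE)^{(1+\eps)(2D+k+1)}\ll t^{2(kD-(k+1)D_0)/r}, \]
and \eqref{sub1} follows on taking $D$ large.

For \eqref{sub2}, the regions $Q\leq T^{-r}$ and $Q>1$ contribute $O(T^{-k+\eps})$ and $O(T^{-sr})$ respectively. A dyadic range $t/2<Q\leq t$ between them contributes $O(t^{k/r-\eps}(T^rt)^{-s})$, and this bound is largest at one of the endpoints. Summing over $t$ completes the proof.
\end{proof}

\section{The mean value estimate}\label{sec4}

Our goal in this section is Theorem \ref{thm3}. We first recall some consequences of Minkowski's theory \cite[Chapters V and VIII]{Ca}. A lattice $\Lambda$ of rank $k$, with successive minima $\lambda_1\leq\dots\leq\lambda_k$, has a basis $b_1,\dots,b_k$ for which
\begin{equation}\label{basis}
\Big|\sum_ic_ib_i\Big|\asymp\max_i|c_i|\lambda_i\qquad(c\in\R^k).
\end{equation}
It follows that, for all $t>0$,
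\begin{equation}\label{count}
|\{v\in\Lambda:|v|\leq t\}|\asymp\prod_{i=1}^k\Big(1+\frac{t}{\lambda_i}\Big)\asymp\sum_{j=0}^k\frac{t^j}{\lambda_1\cdots\lambda_j}.
\end{equation}
Let $\phi_j(\Lambda)$ be the maximum of $(\det\Gamma)^{-1}$ over subgroups $\Gamma\subset\Lambda$ of rank $j$, with $\phi_0=1$, and let $\Phi=\max_j\phi_j$. Then $\phi_j(\Lambda)\asymp(\lambda_1\cdots\lambda_j)^{-1}$. For lattices in $\R^d$, we deduce from \eqref{count} that
\begin{equation}\label{theta}
\sum_{v\in\Lambda}e^{-\pi|v|^2}\asymp\sum_{v\in\Lambda}(1+|v|)^{-d-1}\asymp\Phi(\Lambda).
\end{equation}

Fix $\kappa\in\cJ$, and put $\xi=1/(1+\kappa)$ and $\eta=\kappa/(1+\kappa)$. The condition $\kappa\in\cJ$ says that
\begin{equation}\label{window}
\xi+\eta=1,\qquad\eta<\tfrac12<\xi,\qquad n\xi>R,\qquad m'\eta>R.
\end{equation}
With $T=XY$, we have $X=T^\xi$ and $Y=T^\eta$. Define linear maps on $\R^d=\R^n\oplus\R^m$ by
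\[ g_T(x,z)=(T^{-\xi}x,T^\eta z)\qquad\text{and}\qquad u_\alpha(x,z)=(x,z+A_\alpha x), \]
and note that $g_Tu_\alpha=u_{T\alpha}g_T$. Poisson summation in $y$ and \eqref{theta} give
\begin{equation}\label{fPhi}
f(\alpha)=X^{-n}\sum_{v\in g_Tu_\alpha\Z^d}e^{-\pi|v|^2}\asymp X^{-n}\Phi(g_Tu_\alpha\Z^d).
\end{equation}

The next lemma selects the exponent $s$.

\begin{lemma}\label{lem41}
There exists $s\in(0,1)$ with the following property. Let $0\leq a\leq n$ and $0\leq b\leq m$ be integers, and put $\omega=R-s(a\xi+b\eta)$. Then either $\omega\leq0$, or there are positive integers $k,r$ which satisfy \eqref{kr} and $\min\{k,sr\}\geq\omega$.
\end{lemma}

\begin{proof}
It suffices to treat each pair $(a,b)$ for all $s$ sufficiently close to $1$. Let $\omega_1=R-a\xi-b\eta$. If $\omega_1<0$, then $\omega\leq0$ for such $s$. Otherwise, take $r=\lfloor\omega_1\rfloor+1$ and $k=\min\{r,R\}$. Since $r>\omega_1$ and $R\geq\omega$, we have $\min\{k,sr\}\geq\omega$ for $s$ close to $1$.

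It remains to check \eqref{kr}. By \eqref{window},
\[ n-a-\omega_1=n-R-a\eta+b\eta\geq n\xi-R>0, \]
so $r\leq n-a$. Also, $\omega_1\geq0$ implies that $b\leq R/\eta$, whence
\[ 2\omega_1+a+b=2R+a(1-2\xi)+b(1-2\eta)\leq R/\eta<m'. \]
Therefore $k+r\leq2\lfloor\omega_1\rfloor+2\leq m'-a-b+1$.
\end{proof}

Fix such an $s$, and put $\theta=sn\xi-R$. For a non-zero decomposable vector $v\in\bigwedge^j\R^d$, where $0\leq j\leq d$, write $\psi(v)=|v|^{-s}$.

\begin{lemma}\label{lem42}
For each such $v$ and all $T\geq1$, we have
\[ \int_{[0,1]^R}\psi(g_Tu_\alpha v)\,d\alpha\ll_vT^{\theta+\eps}. \]
\end{lemma}

\begin{proof}
Consider the subspace of $\R^d$ represented by $v$. Let $W_1$ be its projection to $\R^n$, of codimension $a$, and let $W_2$ be its intersection with $\R^m$, of dimension $b$. The subspace is then
\[ \{(x,Cx+z):x\in W_1,\ z\in W_2\} \]
for some linear map $C:W_1\to W_2^\perp$. Choose orthonormal bases $(e_i)$ of $W_1$ and $(e_j')$ of $W_2$. After rescaling, $v$ is the wedge product of the vectors $(e_i,Ce_i)$ and $(0,e_j')$.

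Let $\Pi$ be the orthogonal projection onto $W_2^\perp$, and let $M_\alpha$ be the matrix of $C+\Pi A_\alpha:W_1\to W_2^\perp$ in orthonormal bases. Then
\begin{equation}\label{wedge}
|g_Tu_\alpha v|=T^{b\eta-(n-a)\xi}\det(1+T^2M_\alpha^{\tp}M_\alpha)^{1/2}.
\end{equation}
With $\omega$ as in Lemma \ref{lem41}, we must therefore show that
\begin{equation}\label{goal}
\int_{[0,1]^R}\det(1+T^2M_\alpha^{\tp}M_\alpha)^{-s/2}\,d\alpha\ll T^{-\omega+\eps}.
\end{equation}

This is trivial if $\omega\leq0$. Otherwise, take $k,r$ from Lemma \ref{lem41} and $L$ from Lemma \ref{lem22}. By the Cauchy--Binet formula,
\[ \det(1+T^2M_\alpha^{\tp}M_\alpha)^{1/2}\gg1+T^rQ(\alpha), \]
where $Q(\alpha)$ is the largest modulus of an $r\times r$ minor of $M_\alpha$. On a coset $\alpha_0+L$, these minors are polynomials in $\beta\in L$ of degree at most $r$. Their parts of degree $r$ are the minors of $\Pi A_\beta|_{W_1}$, which do not depend on $\alpha_0$ and have no common non-trivial complex zero. We apply \eqref{sub2} on each coset and integrate over $\alpha_0$ to obtain \eqref{goal}.
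\end{proof}

To remove the dependence on $v$, we use an averaging operator. For a function $\varphi$ of vectors or of lattices, put
\[ \cA\varphi(v)=2^{-R}\sum_{h\in\{0,1\}^R}\varphi(g_2u_{h/2}v). \]
The relation $g_Tu_\alpha=u_{T\alpha}g_T$ shows that $\cA^l\varphi(v)$ is the average of $\varphi(g_{2^l}u_{h/2^l}v)$ over $h\in\{0,\dots,2^l-1\}^R$. It also gives $g_{2^l}u_{(h+\alpha)/2^l}=u_\alpha g_{2^l}u_{h/2^l}$. The maps $u_\alpha$ with $\alpha\in[0,1]^R$ change $\psi$ and $\Phi$ by bounded factors, and so
\begin{equation}\label{disc}
\cA^l\varphi(v)\asymp\int_{[0,1]^R}\varphi(g_{2^l}u_\alpha v)\,d\alpha\qquad(\varphi\in\{\psi,\Phi^s\}),
\end{equation}
uniformly in $l$ and $v$.

\begin{lemma}\label{lem43}
We have $\cA^l\psi(v)\ll2^{l(\theta+\eps)}\psi(v)$, uniformly in $l\geq0$ and in non-zero decomposable vectors $v$.
\end{lemma}

\begin{proof}
The ratio
\[ K_l(v)=2^{-l(\theta+\eps)}\cA^l\psi(v)/\psi(v) \]
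is a continuous function on a finite union of Grassmannians. By Lemma \ref{lem42} and \eqref{disc}, it tends to $0$ pointwise as $l\to\infty$. By compactness, there is $l_0$ such that every $v$ satisfies $K_j(v)<1$ for some $1\leq j\leq l_0$.

Let $K_l^*=\sup_vK_l(v)$ and suppose that $l>l_0$. For $v$ and $j$ as above, the identity $\cA^l\psi=\cA^j(\cA^{l-j}\psi)$ and the positivity of $\cA$ give
\[ K_l(v)\leq K_{l-j}^*K_j(v)\leq K_{l-j}^*. \]
By induction, $K_l^*\leq\max_{j\leq l_0}K_j^*$ for every $l$.
\end{proof}

We now pass from vectors to lattices, following \cite[\S5]{EMM}.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem43}, we can fix $l\geq1$ so that $\cB=\cA^l$ satisfies $\cB\psi\leq\rho\psi$, where $\rho=2^{l(\theta+2\eps)}$. The operator $\cB$ is an average over finitely many matrices $g$. Choose $\Omega\geq1$ such that each of them satisfies $\Omega^{-1}|v|\leq|gv|\leq\Omega|v|$ on every exterior power.

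For $j\in\{0,d\}$, we immediately have $\cB\phi_j^s\leq\rho\phi_j^s$. We claim that, for $0<j<d$,
\begin{equation}\label{emm}
\cB\phi_j^s\leq\rho\phi_j^s+\Omega^{2}\max_{1\leq i\leq\min\{j,d-j\}}(\phi_{j-i}\phi_{j+i})^{s/2}.
\end{equation}
Indeed, let $\Gamma\subset\Lambda$ be a primitive subgroup attaining $\phi_j(\Lambda)$. Suppose first that every other primitive subgroup $\Gamma'$ of rank $j$ has $\det\Gamma'\geq\Omega^2\det\Gamma$. Then $g\Gamma$ attains $\phi_j(g\Lambda)$ for each $g$, and so $\cB\phi_j^s(\Lambda)\leq\rho\phi_j^s(\Lambda)$. Suppose instead that some such $\Gamma'$ has $\det\Gamma'<\Omega^2\det\Gamma$. Then $\Gamma+\Gamma'$ has rank $j+i$ for some $i\geq1$. The inequality
\[ \det(\Gamma\cap\Gamma')\det(\Gamma+\Gamma')\leq\det\Gamma\det\Gamma' \]
(see \cite[Lemma 5.6]{EMM}) gives $\phi_j^2\leq\Omega^2\phi_{j-i}\phi_{j+i}$ at $\Lambda$. Since $\phi_j(g\Lambda)\leq\Omega\phi_j(\Lambda)$, the claim follows.

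For $0<\gamma<1$, put $\Psi=\sum_{j=0}^d\gamma^{j(d-j)}\phi_j^s$. The average of $(j-i)(d-j+i)$ and $(j+i)(d-j-i)$ is $j(d-j)-i^2$, and so
\[ \gamma^{j(d-j)}(\phi_{j-i}\phi_{j+i})^{s/2}\leq\gamma^{i^2}\Psi\leq\gamma\Psi. \]
Taking $\gamma$ small, we deduce from \eqref{emm} that
\[ \cB\Psi\leq(\rho+d\Omega^2\gamma)\Psi\leq2^{l(\theta+3\eps)}\Psi. \]
We iterate this inequality and evaluate at $\Z^d$. As $\Psi\asymp\Phi^s$, it follows from \eqref{disc} that
\[ \int_{[0,1]^R}\Phi(g_Tu_\alpha\Z^d)^s\,d\alpha\ll T^{\theta+3\eps} \]
whenever $T$ is a power of $2^l$. Changing $T$ by a bounded factor changes the integrand by a bounded factor, so this holds for all $T\geq1$. Since $X^{-sn}T^\theta=T^{-R}$, the theorem follows from \eqref{fPhi}.
\end{proof}

\section{Boxes of admissible shape}\label{sec5}

Throughout this section, we fix $\kappa\in\cJ$, take $s$ from Theorem \ref{thm3}, and put $Y=X^\kappa$ and $T=XY$. We start with an upper bound which improves when one of the variables is confined to a sparse set.

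\begin{lemma}\label{lem51}
Let $\mathcal X$ be a set of at most $\gamma X^n$ integer vectors with $|x|\ll X$. Then the number of integer solutions of \eqref{system} with $x\in\mathcal X$ and $|y|\ll Y$ is
\[ \ll\gamma^{1-s}X^{n-R}Y^{m-R}T^\eps. \]
The same holds with $(x,X,n)$ and $(y,Y,m)$ interchanged.
\end{lemma}

\begin{proof}
By orthogonality, the number of solutions is
\[ \ll\int_{[0,1]^R}\sum_{x\in\mathcal X}e^{-\pi|x|^2/X^2}\sum_{y\in\Z^m}e^{-\pi|y|^2/Y^2}e(y^{\tp}A_\alpha x)\,d\alpha. \]
The sum over $y$ is $O(Y^m)$, and Poisson summation shows that it is positive for every $x$. The integrand is therefore
\[ \ll X^nY^m\min\{\gamma,f(\alpha)\}\leq X^nY^m\gamma^{1-s}f(\alpha)^s, \]
and we apply Theorem \ref{thm3}. The second assertion is proved in the same way.
\end{proof}

Let $\mathfrak M(P)$ be the set of $\alpha\in(\R/\Z)^R$ such that $|\alpha-h/q|\leq P/T$ for some $1\leq q\leq P$ and $h\in\Z^R$.

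\begin{lemma}\label{lem52}
If $1\leq P\leq Y$ and $\alpha\notin\mathfrak M(P)$, then $f(\alpha)\ll1/P$.
\end{lemma}

\begin{proof}
By \eqref{fPhi}, there is a subgroup $\Gamma\subset\Z^d$ with $f(\alpha)^{-1}\asymp X^n\det(g_Tu_\alpha\Gamma)$. Suppose that its projection to $\Z^n$ has rank $n-a$ and that its intersection with $\Z^m$ has rank $b$. Integer lattices have determinant at least $1$, so
\[ \det(g_Tu_\alpha\Gamma)\geq X^{a-n}Y^b. \]
As $X\geq Y$, we obtain $f(\alpha)\ll1/Y$ unless $a=b=0$.

In the remaining case, $\Gamma=\{(x,Cx):x\in\Gamma_0\}$, where $\Gamma_0\subset\Z^n$ has finite index $q_0$ and $q_0C$ is an integer matrix. The computation in \eqref{wedge} gives
\[ f(\alpha)^{-1}\gg q_0(1+T|A_\alpha+C|). \]
The matrices $A_i$ are linearly independent by \eqref{minrank}. Hence there is a fixed rational linear map $\ell$ with $\ell(A_\alpha)=\alpha$ for all $\alpha$. The rational vector $-\ell(C)$ has denominator $O(1/f(\alpha))$ and lies within $O(1/(Tf(\alpha)))$ of $\alpha$. Thus $\alpha\in\mathfrak M(P)$ as soon as $Pf(\alpha)$ exceeds a suitable constant.
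\end{proof}

We now define the local densities. For a prime $p$, put
\[ \sigma_p=\lim_{l\to\infty}p^{-l(d-R)}|\{(x,y)\bmod p^l:F(x,y)\equiv0\bmod p^l\}|. \]
Let $\nu$ be the Leray measure $dx\,dy/dF$ on the manifold of real solutions with $x,y\neq0$, and put
\[ \sigma_\infty=\nu\{\|x\|\leq1,\ \|y\|\leq1\}. \]
The dilation $(x,y)\mapsto(tx,t'y)$ multiplies $\nu$ by $t^{n-R}t'^{\,m-R}$. Since $\nu$ is finite on compact sets and $n,m>R$, we see that $\sigma_\infty$ is finite and that
\begin{equation}\label{scale}
\nu\{\|x\|\leq t,\ \|y\|\leq t'\}=\sigma_\infty t^{n-R}t'^{\,m-R}.
\end{equation}

\begin{prop}\label{prop53}
The product defining $\sigma$ converges absolutely. The number of integer solutions of \eqref{system} with $X<\|x\|\leq2X$ and $Y<\|y\|\leq2Y$ is
\[ (2^{n-R}-1)(2^{m-R}-1)X^{n-R}Y^{m-R}\big(\sigma+O(X^{-\delta})\big). \]
\end{prop}

\begin{proof}
We may assume that $X$ is large. Put
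\[ P=Y^{1/(2R+4)}\qquad\text{and}\qquad\Delta=P^{-(1-s)/(d+2)}. \]
On each of $\R^n$ and $\R^m$, choose a smooth majorant and a smooth minorant, with values in $[0,1]$, for the indicator function of $1<\|\cdot\|\leq2$. We can arrange that they agree with it outside a $\Delta$-neighbourhood of the boundary, and that their derivatives of order $j$ are $O_j(\Delta^{-j})$. Let $w_1,w_2$ be the two majorants or the two minorants. By \eqref{scale},
\begin{equation}\label{leray}
\int w_1(x)w_2(y)\,d\nu=(2^{n-R}-1)(2^{m-R}-1)\sigma_\infty+O(\Delta).
\end{equation}
The corresponding weighted count is the integral over $(\R/\Z)^R$ of
\[ S(\alpha)=\sum_{x,y}w_1(x/X)w_2(y/Y)e(y^{\tp}A_\alpha x). \]

We have $\widehat w_2(z)\ll\Delta^{-d-1}(1+|z|)^{-d-1}$. Poisson summation in $y$, followed by \eqref{theta} and \eqref{fPhi}, therefore gives $S(\alpha)\ll\Delta^{-d-1}X^nY^mf(\alpha)$. By Lemma \ref{lem52} and Theorem \ref{thm3}, the complement of $\mathfrak M(P)$ contributes
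\[ \ll\Delta^{-d-1}P^{-(1-s)}X^nY^mT^{-R+\eps}=\Delta X^{n-R}Y^{m-R}T^\eps. \]

The set $\mathfrak M(P)$ is a disjoint union of balls, of total measure $O(P^{2R+1}T^{-R})$. Write $\alpha=h/q+\beta/T$, with $\gcd(h,q)=1$, $q\leq P$ and $|\beta|\leq P$. Splitting $x$ and $y$ into residue classes modulo $q$ and replacing sums by integrals, we obtain
\[ S(\alpha)=X^nY^m\big(G(h/q)J(\beta)+O(P^2/Y)\big), \]
where
\begin{align*}
G(h/q)&=q^{-n}|\{x\bmod q:A_hx\equiv0\bmod q\}|,\\
J(\beta)&=\iint w_1(x)w_2(y)e(y^{\tp}A_\beta x)\,dx\,dy.
\end{align*}
The error term contributes $O(X^{n-R}Y^{m-R}/P)$.

By \eqref{minrank} and the Nullstellensatz, there are positive integers $D,N$ such that each $D\beta_i^N$ lies in the ideal of $\Z[\beta]$ generated by the minors of $A_\beta$ of order $R+2$. If $d_1\mid d_2\mid\cdots\mid d_n$ are the elementary divisors of $A_h$, it follows that $\gcd(d_i,q)$ divides $D$ for $i\leq R+2$. Hence
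\[ G(h/q)=\prod_{i=1}^n\frac{\gcd(d_i,q)}{q}\ll q^{-R-2}. \]
The singular series $\sum_q\sum_hG(h/q)$ thus converges absolutely to $\prod_p\sigma_p$, and its terms with $q>P$ contribute $O(1/P)$.

By \eqref{minrank} and compactness, the $R+2$ largest singular values of $A_\beta$ are $\gg|\beta|$. Therefore
\[ J(\beta)\ll\Delta^{-d-1}\int_{|x|\ll1}(1+|A_\beta x|)^{-d-1}\,dx\ll\Delta^{-d-1}(1+|\beta|)^{-R-2}. \]
So $J$ is integrable, and the range $|\beta|>P$ contributes $O(\Delta^{-d-1}P^{-2})=O(\Delta)$. The map $F$ is a submersion at each of its zeros in the support of $w_1w_2$. Fourier inversion therefore identifies $\int J(\beta)\,d\beta$ with the left-hand side of \eqref{leray}.

Altogether, both weighted counts equal the stated main term up to an error $O(\Delta T^\eps X^{n-R}Y^{m-R})$, which proves the proposition.
\end{proof}

\section{Rational points of bounded height}\label{sec6}

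We now prove Theorems \ref{thm1} and \ref{thm2} by counting on the fibres of the two projections. Each lemma in this section has a counterpart in which $(x,X,n)$ and $(y,Y,m)$ are interchanged and $\kappa$ is replaced by $1/\kappa$. The proofs are the same, because Lemma \ref{lem51}, Proposition \ref{prop53} and the inequalities $n-R,m-R\geq2$ are available on both sides.

Let $\cU$ be the set of non-zero $x\in\Z^n$ over which the fibre of $U$ is a non-empty variety. Since $U$ dominates $\PP^{n-1}$, the complement of $\cU$ lies in a hypersurface. For $x\in\cU$, the set
\[ \Lambda_x=\{y\in\Z^m:F(x,y)=0\} \]
is a primitive lattice of rank $k=m-R\geq2$. Let $1\leq\lambda_1\leq\dots\leq\lambda_k$ be its successive minima with respect to $\|\cdot\|$, and define
\[ \varrho(x)=\frac{\vol\{y\in\Lambda_x\otimes\R:\|y\|\leq1\}}{\det\Lambda_x},\qquad E_x(Y)=\sum_{j=0}^{k-1}\frac{Y^j}{\lambda_1\cdots\lambda_j}. \]

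\begin{lemma}\label{lem61}
Uniformly in $x\in\cU$ and $Y\geq1$, we have
\begin{equation}\label{fib1}
|\{y\in\Lambda_x:\|y\|\leq Y\}|=\varrho(x)Y^k+O(E_x(Y)).
\end{equation}
Moreover, the number of primitive regular $y\in\Lambda_x$ with $\|y\|\leq Y$ is
\begin{equation}\label{fib2}
\frac{\varrho(x)Y^k}{\zeta(k)}+O(E_x(Y)\log(2Y)).
\end{equation}
\end{lemma}

\begin{proof}
In a basis satisfying \eqref{basis}, we are counting integer points in a convex body which lies in a box with sides $O(Y/\lambda_i)$. By Davenport's principle \cite{Da}, the error is bounded in terms of the volumes of its projections to proper coordinate subspaces. This gives \eqref{fib1}.

For $1\leq e\leq Y/\lambda_1$, we have $E_x(Y/e)\ll E_x(Y)/e$, because $k\geq2$. Applying M\"obius inversion to the non-zero vectors, we find that the number of primitive ones is
\[ \varrho(x)Y^k\sum_{e\leq Y/\lambda_1}\frac{\mu(e)}{e^k}+O(E_x(Y)\log(2Y)). \]
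As $\varrho(x)\ll\lambda_1^{-k}$, completing the sum costs $O(1+Y/\lambda_1)=O(E_x(Y))$.

Finally, since $x\in\cU$, some $R\times R$ minor of the matrix with columns $A_i^{\tp}y$ is not identically zero on $\Lambda_x\otimes\R$. Every non-regular $y$ is a zero of this polynomial of degree $R$. By the Schwartz--Zippel bound, it has
\[ \ll\prod_{i<k}(1+Y/\lambda_i)\ll E_x(Y) \]
integer zeros in our box. This proves \eqref{fib2}.
\end{proof}

Fix $\kappa\in\cJ$ for the rest of the section. The next lemma provides the passage to arbitrary shapes.

\begin{lemma}\label{lem62}
If $X\geq1$ and $Y\geq X^\kappa$, then
\[ \sum_{\substack{x\in\cU\\ \|x\|\leq2X}}E_x(Y)\ll X^{n-R}Y^{m-R-\delta}. \]
\end{lemma}

\begin{proof}
As $\cJ$ is open, we may choose $\kappa_1\in\cJ$ with $\kappa_1<\kappa$. Put $Y_1=X^{\kappa_1}$. By the definition of $E_x$ and \eqref{count},
\[ E_x(Y)\leq(Y/Y_1)^{k-1}E_x(Y_1)\ll(Y/Y_1)^{k-1}|\{y\in\Lambda_x:|y|\leq Y_1\}|. \]
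We sum over $x$ and apply Lemma \ref{lem51} with $\kappa_1$ in place of $\kappa$ and $\gamma\ll1$. The total is $O(X^{n-R+\eps}Y_1Y^{k-1})$. This suffices, since $X^\eps Y_1\leq Y^{(\kappa_1+\eps)/\kappa}$.
\end{proof}

Write $\cU^*$ for the set of primitive vectors in $\cU$.

\begin{lemma}\label{lem63}
For $X\geq1$, we have
\[ \frac{1}{\zeta(m-R)}\sum_{\substack{x\in\cU^*\\ \|x\|\leq X}}\varrho(x)=4cX^{n-R}+O(X^{n-R-\delta}). \]
\end{lemma}

\begin{proof}
Take $Y=X^\kappa$ and consider the solutions counted in Proposition \ref{prop53}. There are $O(X^{n-1})$ relevant vectors $x\notin\cU$. By Lemma \ref{lem51} with $\gamma\ll1/X$, they contribute $O(X^{n-R-\delta}Y^{m-R})$. For the other $x$, we use \eqref{fib1} at $Y$ and at $2Y$, together with Lemma \ref{lem62}. After dividing by $(2^k-1)Y^k$, we obtain
\[ \sum_{\substack{x\in\cU\\ X<\|x\|\leq2X}}\varrho(x)=\sigma(2^{n-R}-1)X^{n-R}+O(X^{n-R-\delta}). \]
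Summing over dyadic ranges shows that the sum over $\|x\|\leq X$ is $\sigma X^{n-R}+O(X^{n-R-\delta})$. Both $\cU$ and $\varrho$ are invariant under scaling $x$. As $n-R\geq2$ and we may assume that $\delta<1$, the lemma follows from M\"obius inversion and \eqref{const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Each rational point is represented by four pairs of primitive vectors. If $Y\geq X^\kappa$, we sum \eqref{fib2} over $x\in\cU^*$ with $\|x\|\leq X$. Lemmas \ref{lem62} and \ref{lem63} then give
\[ 4M_U(X,Y)=X^{n-R}Y^{m-R}\big(4c+O(X^{-\delta}+Y^{-\delta})\big). \]
If $Y<X^\kappa$, we use the counterparts of these lemmas for the second projection.
\end{proof}

We finish with the hyperbola method, as in \cite{BB,Sc2}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Define $X_0$ and $Y_0$ by
\[ Y_0=X_0^\kappa\qquad\text{and}\qquad X_0^{n-R}Y_0^{m-R}=B. \]
Let $N_1$ and $N_2$ count the points of $U(\Q)$ of height at most $B$ with $\|x\|\leq X_0$ and with $\|y\|\leq Y_0$ respectively. Every point of height at most $B$ satisfies one of these two inequalities, and every point satisfying both has height at most $B$. Thus
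\begin{equation}\label{hyper}
N_U(B)=N_1+N_2-M_U(X_0,Y_0).
\end{equation}

To evaluate $N_1$, we apply \eqref{fib2} with $Y_x=(B/\|x\|^{n-R})^{1/k}$ in place of $Y$. In a dyadic range $X/2<\|x\|\leq X$ with $1\leq X\leq X_0$, we have $Y_x\asymp Y$, where
\[ Y=(B/X^{n-R})^{1/k}\geq Y_0\geq X^\kappa. \]
By Lemma \ref{lem62}, the error terms from this range total $O(BY_0^{-\delta}\log B)$. There are $O(\log B)$ ranges, and $Y_0$ is a fixed positive power of $B$. Hence
\[ 4N_1=\frac{B}{\zeta(m-R)}\sum_{\substack{x\in\cU^*\\ \|x\|\leq X_0}}\frac{\varrho(x)}{\|x\|^{n-R}}+O(B^{1-\delta}). \]
Lemma \ref{lem63} and partial summation now give
\[ N_1=cB\log(X_0^{n-R})+c_1B+O(B^{1-\delta}) \]
for some constant $c_1$. In the same way,
\[ N_2=cB\log(Y_0^{m-R})+c_2B+O(B^{1-\delta}). \]
Finally, $M_U(X_0,Y_0)=cB+O(B^{1-\delta})$ by Theorem \ref{thm2}. Substituting into \eqref{hyper} gives the asymptotic formula, with $c'=c_1+c_2-c$. The remaining assertions about $c$ are verified in \S\ref{sec71}.
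\end{proof}

\section{The leading constant and further remarks}\label{sec7}

\subsection{Comparison with Peyre's constant}\label{sec71}

The calculation parallels the one for hypersurfaces in \cite[\S3]{Sc2}. Since $\dim V\geq3$, the geometric Picard group of $V$ is freely generated by $\mathcal O(1,0)$ and $\mathcal O(0,1)$; see \cite[\S2]{Sc2}. Both classes are effective. Neither is big, because both projections have fibres of positive dimension, and so they generate the effective cone. As $-K_V=\mathcal O(n-R,m-R)$, we have
\[ \alpha(V)=\frac{1}{(n-R)(m-R)}\qquad\text{and}\qquad\beta(V)=1. \]
The variety $V$ is rational over $\Q$, being birational to a projective bundle over $\PP^{n-1}$. It therefore has rational points and satisfies weak approximation. Peyre's constant \cite{Pe} is then
\begin{equation}\label{peyre}
\frac{\tau_\infty}{(n-R)(m-R)}\prod_p\Big(1-\frac1p\Big)^2\tau_p,
\end{equation}
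where $\tau_v>0$ is the volume of $V(\Q_v)$ for the local Tamagawa measure.

The solutions with $x,y\neq0$ form a $\mathbb G_m^2$-torsor over $V$. By the adjunction formula, their Leray measure is the product of the Tamagawa measure on the base, the measure $dt\,dt'/|tt'|_v$ on the fibres, and the factor $\|x\|_v^{n-R}\|y\|_v^{m-R}$. Here $\|\cdot\|_p$ is the $p$-adic maximum norm. Integrating along the fibres gives
\[ \sigma_\infty=\frac{4\tau_\infty}{(n-R)(m-R)}\qquad\text{and}\qquad\sigma_p^*=\Big(1-\frac1p\Big)^2\tau_p, \]
where $\sigma_p^*$ is the density of solutions with $p\nmid x$ and $p\nmid y$.

By bilinearity, the solutions with $p\mid x$ have density $p^{R-n}\sigma_p$, those with $p\mid y$ have density $p^{R-m}\sigma_p$, and those satisfying both conditions have density $p^{2R-n-m}\sigma_p$. Hence
\[ \sigma_p^*=(1-p^{R-n})(1-p^{R-m})\sigma_p, \]
and \eqref{peyre} equals \eqref{const}. Every local factor is positive and the product converges absolutely, so $c>0$.

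\subsection{Proof of Lemma \ref{lem4}}\label{sec72}

If $m=m'$, take any smooth system. If $m>m'=n+R-1$, take
\[ F_i(x,y)=\sum_{j=1}^nx_jy_{i+j-1}\qquad(1\leq i\leq R). \]
The entries of $A_\beta x$ are then the coefficients of the product of the two polynomials with coefficient vectors $\beta$ and $x$. Thus $A_\beta x\neq0$ whenever $\beta,x\neq0$, and the system is smooth.

In either case, $A_i^{\tp}y=0$ for all $i$ when $y_1=\dots=y_{m'}=0$. The number of points described in the lemma is therefore $\gg Y^m+X^nY^{m-m'}$. If both terms were smaller than $X^{n-R}Y^{m-R}$, then we would have
\[ Y^R<X^{n-R}\qquad\text{and}\qquad X^R<Y^{m'-R}. \]
These inequalities imply \eqref{hyp}, which is a contradiction. \qed

\subsection{Further remarks}\label{sec73}

The restriction to $U$ cannot in general be dropped. The fibre over a non-regular rational point $x$ is a projective space of dimension at least $m-R$, and it alone contains $\gg B^{1+1/(m-R)}$ points of height at most $B$. This occurs, for example, at $x=(1,0,\dots,0)$ for the smooth system
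\[ \sum_{j=1}^nx_jy_j=\sum_{j=1}^njx_jy_j=0 \]
with $n=m\geq5$.

The variety $V$ is Fano whenever $n,m>R$, and our results do not cover this whole range. Lemma \ref{lem4} is not evidence against the conjecture there, since the solutions that it exhibits do not give points of $U$. To see the difficulty, suppose that $m=m'$. A typical fibre over $x$ is expected to have many points in the box only when $Y^{m-R}>X^R$, and a typical fibre over $y$ only when $X^{n-R}>Y^R$. Once $(n-R)(m-R)<R^2$, there is a range of shapes in which neither inequality holds, and this range accounts for a positive proportion of the conjectured main term. The threefolds cut out by three bilinear forms in $\PP^3\times\PP^3$ are a natural test case.

\end{document}
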